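# A short proof of the dilation theorem for operator-valued quantum measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Hu, Larson and Liu proved that a countably additive $B(X)$-valued quantum measure has a countably additive projection-valued dilation if $X=\ell_p$ with $1\le p<2$, if $X$ has the Schur property, or if the measure has bounded $p$-variation. We give a direct proof of all three cases in about a page. It uses lower semicontinuity of the norm and one inequality for a pair of orthogonal projections. An independent appendix shows that the conclusion can fail without these hypotheses, which answers the question left open by those authors.

## 1. The theorem

Banach spaces are complex. Throughout, $M$ is a $\sigma$-finite von Neumann algebra with no direct summand of type $I_2$, and $\mathcal P(M)$ is its set of projections.

We follow the conventions of [HHLL]. A *quantum measure* is a bounded map $U:\mathcal P(M)\to B(X)$ that is additive on orthogonal pairs. It is *countably additive* if $U(\sum q_k)=\sum U(q_k)$, unconditionally in the weak operator topology, for every orthogonal sequence $(q_k)$. A *projection-valued dilation* of $U$ is an idempotent-valued quantum measure $V:\mathcal P(M)\to B(Z)$, where $Z$ is a Banach space, such that $U(e)=SV(e)T$ for some bounded operators $T:X\to Z$ and $S:Z\to X$.

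We use three classical facts, all of which are also used in [HHLL].

* **(A)** Every quantum measure $U$ extends uniquely to a bounded linear map $\overline U:M\to B(X)$ (Bunce and Wright [BW]).
* **(B)** A bounded functional on $M$ is normal, that is, ultraweakly continuous, if and only if it is completely additive on projections [T, Corollary III.3.11]. As $M$ is $\sigma$-finite, countable additivity suffices.
* **(C)** Every $b\in M$ is a sum $\sum_k\lambda_kq_k$ with $q_k\in\mathcal P(M)$ and $\sum|\lambda_k|\le4\|b\|$. (Split $b$ into four positive parts and expand each dyadically by the spectral theorem.)

Fact (A) is needed even to define $p$-variation, which we now recall. Call a finite list $(w_j)$ in $M$ *admissible* if it can be obtained from the list $(1)$ by finitely many steps of the following kind: replace an entry $w$ by $q_1w,\dots,q_kw$, where $q_1,\dots,q_k$ are mutually orthogonal projections. These are exactly the lists of products along the branches of the labelled trees in [HHLL, Definitions 4.1 and 4.2]. For a linear map $f:M\to X$ put
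$$
\|f\|_{pV}=\sup\Big\{\Big(\sum_j\|f(w_j)\|^p\Big)^{1/p}:(w_j)\text{ admissible}\Big\}.
$$
The measure $U$ has *bounded $p$-variation* if $\|U\|_{pV}:=\sup_{\|x\|\le1}\|\overline U(\cdot)x\|_{pV}$ is finite.

**Theorem 1** ([HHLL, Theorem 1.1]). *A countably additive quantum measure $U:\mathcal P(M)\to B(X)$ has a countably additive projection-valued dilation if either*

(i) *$X=\ell_p$ for some $1\le p<2$, or $X$ has the Schur property; or*

(ii) *$U$ has bounded $p$-variation for some $1\le p<\infty$.*

### Previous work

Han, Larson, Liu and Liu [HLLL] constructed Banach space dilations of classical operator-valued measures and of bounded linear maps. They obtained normal dilations for purely atomic abelian algebras, and Han, Larson and Liu [HLL] extended this to the non-atomic abelian setting. The noncommutative Theorem 1 is due to [HHLL]. That paper remains the reference for this case in the recent account in [FHLS, §1], and I know of no other proof.

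The proof in [HHLL] completes the span of the maps $a\mapsto\overline U(ab)x$ in a suitable norm. It proves countable additivity on this span by three separate arguments, and then passes to the completion. For $\ell_p$ it argues by contradiction, using a blocking of the projections, the Orlicz–Pettis theorem, a gliding hump, the principle of small perturbations and the structure of block bases of $\ell_p$. Case (ii) requires a second blocking argument.

### What is new

The proof below uses none of those tools. It extracts no subsequence and does not argue by contradiction. There are three simplifications.

1. We work with all normal maps $M\to X$ of finite norm. There are no generators to estimate and no completion to pass to.
2. Schur spaces and $\ell_p$ become a single case.
3. Cases (i) and (ii) follow from one observation. If $e_n\downarrow0$, then $f(\,\cdot\,(1-e_n))$ has almost the full norm of $f$. A two-term inequality then forces $f(\,\cdot\,e_n)$ to be small.

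The formulas for $S,T,V$, the two norms, and the grafting of trees behind (2) below come from [HHLL]. Inequality (1) is half of Kalton and Werner's property $(m_p)$ [KW]. The comparison of $t^p$ with $t^2$ for small $t$ is modelled on Delpech's proof of Pitt's theorem [De].

The counterexample in the appendix is also new, to my knowledge. It plays no part in the proof of Theorem 1.

## 2. Proof of Theorem 1

### Step 1. One inequality for each hypothesis

In case (i) there is $p\in[1,2)$ such that, for every $y\in X$ and every weakly null sequence $(y_n)$ in $X$,
$$
\limsup_n\|y+y_n\|^p\ \ge\ \|y\|^p+\limsup_n\|y_n\|^p. \tag{1}
$$
In a Schur space $\|y_n\|\to0$, so any $p$ will do. In $\ell_p$, equality holds for finitely supported $y$, because $y_n\to0$ on the support of $y$. It then holds for all $y$ by approximation.

For $b\in M$ and a linear map $f:M\to X$, define
$$(bf)(a)=f(ab).$$
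Then $b(cf)=(bc)f$. Suppose that $(w_j)$ is admissible and that $(v_{jk})_k$ is admissible for each $j$. Then $(v_{jk}w_j)_{j,k}$ is admissible: apply to the entry $w_j$ the steps that produce $(v_{jk})_k$. Taking the supremum over each list $(v_{jk})_k$ gives
$$
\sum_j\|w_jf\|_{pV}^p\le\|f\|_{pV}^p\qquad\text{for every admissible }(w_j). \tag{2}
$$

### Step 2. The dilation

Let $N(M,X)$ be the space of bounded linear maps $f:M\to X$ such that $x^*\circ f$ is normal for every $x^*\in X^*$. It is a Banach space in the operator norm $\|f\|$, and it is invariant under $f\mapsto bf$.

* In case (i), let $Z=N(M,X)$ with the operator norm.
* In case (ii), let $Z=\{f\in N(M,X):\|f\|_{pV}<\infty\}$ with the norm $\|\cdot\|_{pV}$.

The norm of $X$ is weakly lower semicontinuous. Hence, in both cases,
$$
f_n(a)\to f(a)\text{ weakly for all }a\in M\quad\Longrightarrow\quad\|f\|_Z\le\liminf_n\|f_n\|_Z. \tag{3}
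$$
The space $Z$ is complete in case (ii) as well. Indeed, $\|f\|\le4\|f\|_{pV}$ by (C). So a Cauchy sequence $(f_n)$ in $Z$ has a limit $f$ in $N(M,X)$, and (3) gives $\|f-f_n\|_Z\le\liminf_m\|f_m-f_n\|_Z\to0$.

Define
$$
Tx=\overline U(\cdot)x,\qquad V(e)f=ef,\qquad Sf=f(1).
$$
By (B), $Tx\in N(M,X)$. Thus $T$ maps $X$ into $Z$, with norm $\|\overline U\|$ in case (i) and $\|U\|_{pV}$ in case (ii). Clearly $\|S\|\le1$. Each $V(e)$ is an idempotent contraction on $Z$; in case (ii) this is (2) for the list $(e)$. Finally, $V$ is finitely additive and $SV(e)T=U(e)$.

### Step 3. Countable additivity

Let $(q_k)$ be an orthogonal sequence of projections, in any order, and let $f\in Z$. Put $e_n=\sum_{k>n}q_k$. Then $e_n\downarrow0$ and
$$
V\Big(\sum_kq_k\Big)f-\sum_{k\le n}V(q_k)f=e_nf .
$$
Since $e_{n+1}f=V(e_{n+1})(e_nf)$, the numbers $\|e_nf\|_Z$ decrease to a limit $\delta$. We must show that $\delta=0$.

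For any bounded sequence $(a_n)$ in $M$, the bounded sequence $(a_ne_n)$ tends to $0$ strongly, hence ultraweakly. Therefore
$$
f(a_ne_n)\to0\quad\text{weakly}. \tag{4}
$$
In particular, $f(a(1-e_n))\to f(a)$ weakly for each $a$. Since $V(1-e_n)$ is a contraction, (3) gives
$$
\|(1-e_n)f\|_Z\to\|f\|_Z. \tag{5}
$$

**Case (ii).** Apply (2) to the list $(1-e_n,\,e_n)$:
$$
\|(1-e_n)f\|_Z^p+\|e_nf\|_Z^p\le\|f\|_Z^p .
$$
By (5), $\delta=0$.

**Case (i).** Choose contractions $a_n\in M$ such that $y_n=f(a_ne_n)$ satisfies $\|y_n\|\to\delta$. By (4), $(y_n)$ is weakly null. Let $a\in M$ be a contraction, let $t>0$ and let $n\ge m$. Since $(1-e_m)e_n=0$, the element $c=a(1-e_m)+ta_ne_n$ satisfies
$$
\|c\|^2=\|cc^*\|=\|a(1-e_m)a^*+t^2a_ne_na_n^*\|\le1+t^2 .
$$
Applying $f$ to $c$ and using $p<2$, we get
$$
\|f(a(1-e_m))+ty_n\|^p\le(1+t^2)\|f\|^p .
$$
Let $n\to\infty$, use (1), and take the supremum over $a$:
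$$
\|(1-e_m)f\|^p+t^p\delta^p\le(1+t^2)\|f\|^p .
$$
Let $m\to\infty$. By (5), $\delta^p\le t^{2-p}\|f\|^p$. Letting $t\to0$ gives $\delta=0$. ∎

## 3. What else the proof gives

**Normal homomorphisms.** The formula $\pi(b)f=bf$ defines a bounded unital homomorphism $\pi:M\to B(Z)$. It is contractive in case (i). In case (ii) it has norm at most $4$, by (C) and (3). It extends $V$, so by (B) it is continuous from the ultraweak topology to the weak operator topology. Moreover $\overline U=S\pi(\cdot)T$. This contains the Jordan dilation theorem [HHLL, Theorem 3.8].

**Preservation of $p$-variation.** Since $\overline V=\pi$, inequality (2) says exactly that $\|V\|_{pV}\le1$ in case (ii). So the dilation has contractive $p$-variation, as in [HHLL, Theorem 4.7].

**More spaces.** Case (i) used only (1). The verification of (1) for $\ell_p$ applies equally to any $\ell_p$-sum of Schur spaces, and (1) passes to subspaces. So Theorem 1 holds for every closed subspace $X$ of such a sum when $1\le p<2$.

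## Appendix. The hypotheses cannot be dropped

The abstract of [HHLL] asks whether every countably additive quantum measure has a countably additive projection-valued dilation. The answer is no.

**Theorem 2.** *Let $M=B(H)$, with $H$ separable and infinite-dimensional. There are a Banach space $X$ and a countably additive quantum measure $U:\mathcal P(M)\to B(X)$ that has no countably additive projection-valued dilation.*

Here we use three further classical results. Write $\delta_k$ for the unit vectors of $\ell_\infty$.

* *Orlicz–Pettis* [Di, Chapter IV]. If every subseries of a series in a Banach space converges weakly, then the series converges in norm.
* *Phillips's lemma* [Di, Chapter VII]. If $\mu_n\to0$ weak\* in $\ell_\infty^*$, then $\sum_k|\mu_n(\delta_k)|\to0$. In particular, $\mu_n(\delta_n)\to0$.
* *Triangular truncation* [KP]. On the $n\times n$ matrices with the operator norm, the norm of upper triangular truncation is unbounded in $n$.

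*Proof.* Let $W=N(M,M)$, where the target $M$ is regarded just as a Banach space. Put
$$
X=W\oplus_1M,\qquad U(e)(f,y)=(0,f(e)).
$$
By the definition of $W$, this is a countably additive quantum measure. Suppose that it has a countably additive projection-valued dilation $V$ on a space $Z$, and let $J=\overline V$. Composing with the inclusion $W\to X$ and the projection $X\to M$, and using (C), we obtain bounded operators $T:W\to Z$ and $S:Z\to M$ with
$$
f(a)=SJ(a)Tf\qquad(a\in M,\ f\in W).
$$

*Splitting $J$.* If $e\perp e'$, then $V(e)$, $V(e')$ and their sum are idempotents, so $V(e)$ and $V(e')$ anticommute. Hence $J(h^2)=J(h)^2$ for self-adjoint $h$ with finite spectrum. By continuity, polarization and bilinearity,
$$
J(ab+ba)=J(a)J(b)+J(b)J(a)\qquad(a,b\in M).
$$

Split an orthonormal basis of $H$ into two infinite sequences $(\xi_i)$ and $(\eta_j)$. Let $P_i$ and $Q_j$ be the projections onto $\mathbb C\xi_i$ and $\mathbb C\eta_j$, and let $P=\sum P_i$. Let $u_{ij}$ be the matrix unit sending $\eta_j$ to $\xi_i$.

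We have $eu_{ij}+u_{ij}e=u_{ij}$ for each of $e=P,\,P_i,\,Q_j$. So $J(u_{ij})$ anticommutes with the idempotents $V(P-P_i)$ and $I-V(P+Q_j)$. If an operator $A$ anticommutes with an idempotent $E$, then $AE=AE^2=E^2A=EA=-AE$, so $AE=0$. Therefore
$$
J(u_{ij})V(P)=J(u_{ij})V(P_i),\qquad J(u_{ij})(I-V(P))=J(u_{ij})V(Q_j).
$$
Define bounded bilinear maps $\Lambda,\Lambda':M\times W\to M$ by
$$
\Lambda(a,f)=SJ(a)V(P)Tf,\qquad\Lambda'(a,f)=SJ(a)(I-V(P))Tf.
$$
Their sum is $f(a)$. By Orlicz–Pettis, $\|V(P_i)z\|\to0$ and $\|V(Q_j)z\|\to0$ for each $z\in Z$. So, for each $f\in W$,
$$
\lim_i\|\Lambda(u_{ij},f)\|=0\ \text{ for each }j,\qquad\lim_j\|\Lambda'(u_{ij},f)\|=0\ \text{ for each }i. \tag{6}
$$

*A matrix with unequal iterated limits.* For $\alpha,\beta\in\ell_\infty$ put
$$
P(\alpha)=\sum\alpha_iP_i,\qquad Q(\beta)=\sum\beta_jQ_j,\qquad f_{\alpha,\beta}(a)=P(\alpha)\,a\,Q(\beta).
$$
Then $\|f_{\alpha,\beta}\|\le\|\alpha\|_\infty\|\beta\|_\infty$. If $\alpha$ or $\beta$ is finitely supported, then $f_{\alpha,\beta}\in W$. Indeed, it is then a finite sum of maps, each of which is $a\mapsto a\eta_j\in H$ or $a\mapsto\langle a\,\cdot\,,\xi_i\rangle\in H^*$ followed by a bounded linear map. These maps are ultraweak-to-weak continuous.

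Write $f_{ij}=f_{\delta_i,\delta_j}$ and
$$
m_{ij}=\langle\Lambda(u_{ij},f_{ij})\eta_j,\xi_i\rangle .
$$
Since $f_{ij}(u_{ij})=u_{ij}$, we have $1-m_{ij}=\langle\Lambda'(u_{ij},f_{ij})\eta_j,\xi_i\rangle$. By (6), Phillips's lemma applies to the functionals
$$
\mu_i(\alpha)=\langle\Lambda(u_{ij},f_{\alpha,\delta_j})\eta_j,\xi_i\rangle\quad(j\text{ fixed}),\qquad
\nu_j(\beta)=\langle\Lambda'(u_{ij},f_{\delta_i,\beta})\eta_j,\xi_i\rangle\quad(i\text{ fixed}).
$$
It gives
$$
\lim_im_{ij}=0\ \text{ for each }j,\qquad\lim_jm_{ij}=1\ \text{ for each }i. \tag{7}
$$

*The matrix is a bounded Schur multiplier.* Let $a=\sum_{i,j\le n}a_{ij}u_{ij}$. Let $\alpha,\beta,\gamma,\theta$ be independent uniform random elements of $\{\pm1\}^n$, extended by zeros. Then
$$
\sum_{i,j\le n}m_{ij}a_{ij}u_{ij}
=\mathbb E\Big[P(\alpha\gamma)\,\Lambda\big(P(\gamma)aQ(\theta),f_{\alpha,\beta}\big)\,Q(\beta\theta)\Big].
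$$
To see this, expand the right side. The term $a_{ij}P_r\Lambda(u_{ij},f_{kl})Q_s$ has coefficient $\mathbb E[\alpha_r\alpha_k\,\gamma_r\gamma_i\,\beta_s\beta_l\,\theta_s\theta_j]$. This is $1$ if $r=k=i$ and $s=l=j$, and $0$ otherwise. Consequently
$$
\|(m_{ij}a_{ij})\|\le\|\Lambda\|\,\|(a_{ij})\|\qquad\text{for all finite matrices }(a_{ij}). \tag{8}
$$

Fix $n$ and $\varepsilon>0$. By (7), we can successively choose $i_1<j_1<i_2<j_2<\dots<i_n<j_n$ so that $|m_{i_rj_s}-1|<\varepsilon$ for $r\le s$ and $|m_{i_rj_s}|<\varepsilon$ for $r>s$. Apply (8) on these rows and columns, and let $\varepsilon\to0$. It follows that upper triangular truncation on the $n\times n$ matrices has norm at most $\|\Lambda\|$ for every $n$. This is a contradiction. ∎

The space $X$ in Theorem 2 is nonseparable. The example does not decide the question when $X$ is a Hilbert space.

## References

[BW] L. J. Bunce and J. D. M. Wright, *The Mackey–Gleason problem*, Bull. Amer. Math. Soc. 26 (1992), 288–293.

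[De] S. Delpech, *A short proof of Pitt's compactness theorem*, Proc. Amer. Math. Soc. 137 (2009), 1371–1372.

[Di] J. Diestel, *Sequences and Series in Banach Spaces*, Springer, 1984.

[FHLS] D. Freeman, Q. Hu, R. Liu and J. Shen, *The geometry of Banach space operator-valued measures with cyclic dilations*, arXiv:2611.29222.

[HHLL] D. Han, Q. Hu, D. R. Larson and R. Liu, *Dilations for operator-valued quantum measures*, arXiv:2109.09042. Numbering and comparisons refer to this version.

[HLL] D. Han, D. R. Larson and R. Liu, *Dilations of operator-valued measures with bounded $p$-variations and framings on Banach spaces*, J. Funct. Anal. 274 (2018), 1466–1490.

[HLLL] D. Han, D. R. Larson, B. Liu and R. Liu, *Operator-valued measures, dilations, and the theory of frames*, Mem. Amer. Math. Soc. 229 (2014), no. 1075.

[KP] S. Kwapień and A. Pełczyński, *The main triangle projection in matrix spaces and its applications*, Studia Math. 34 (1970), 43–68.

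[KW] N. J. Kalton and D. Werner, *Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces*, J. Reine Angew. Math. 461 (1995), 137–178.

[T] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
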